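\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\id}{id}

\title{When Subsystems of Fock Are Fock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
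\noindent
Let $\cB$ be a separable unital $C^*$-algebra. We show that all full product subsystems of time ordered Fock systems over $\cB$ are again Fock if and only if $\cB$ is a finite direct sum of simple algebras. We also determine the separable unital algebras on which every uniformly continuous CP-semigroup is spatial. Over arbitrary unital $C^*$-algebras and von Neumann algebras, we prove that a subsystem of a type I system is type I precisely when it is full. This answers a question of Bhat, Liebscher, and Skeide.
\end{abstract}

\section{Introduction}

A uniformly continuous CP-semigroup on a unital $C^*$-algebra $\cB$ gives rise to a \emph{type I} product system of correspondences over $\cB$ (Bhat and Skeide \cite{BhSk00}). The model examples of such systems are the \emph{time ordered} or \emph{Fock} systems. There are no others for Hilbert spaces (Arveson \cite{Arv89}) or for von Neumann correspondences (Barreto, Bhat, Liebscher, and Skeide \cite{BBLS04}).

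For $C^*$-algebras, Bhat, Liebscher, and Skeide \cite{BLS10} gave two counter examples. Over $C_0[0,\infty)+\C1$, a continuous unit of a Fock system may generate a subsystem without central unit vectors. Over the unitized compact operators, a type I system may fail to embed into any Fock system. Ke\v cki\'c and Vujo\v sevi\'c \cite{KeVu15b} later computed the units and the index of the first example. Whether a subsystem of a type I system is at least type I was left open in \cite[Section 5]{BLS10}, where the question is posed for von Neumann correspondences.

Our main result, Theorem \ref{main}, determines the separable algebras over which these phenomena occur. \emph{If $\cB$ is a finite direct sum of simple algebras, then every type I system and every full subsystem of it is Fock. Over every other separable unital $C^*$-algebra, counter examples of both kinds exist.} The first half needs no separability. The second half is false without it (Proposition \ref{BH}).

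The proof has three parts. In Section \ref{sub} we settle the open question: a subsystem of a type I system is type I if and only if it is full, both for von Neumann and for $C^*$-correspondences (Theorems \ref{vN} and \ref{Cstar}). This leads to a list of all full subsystems of a Fock system (Corollary \ref{list}). In Section \ref{simple} we extend Sakai's theorem on derivations of simple algebras to derivations with values in any correspondence. Section \ref{counter} contains the counter examples. As an application, we show in Section \ref{CP} that all uniformly continuous CP-semigroups on a separable unital $\cB$ are spatial if and only if $\cB$ is a finite direct sum of simple and commutative algebras. Type II systems and the origins of the methods are discussed in Section \ref{remarks}.

\section{Preliminaries}

Throughout, $\cB$ is a unital $C^*$-algebra and left actions on correspondences are unital. We write $|x|^2=\AB{x,x}$ and $[b,x]=bx-xb$. An element $x$ is \emph{central} if $[\cB,x]=0$, and a \emph{unit vector} if $|x|^2=1$.

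A \emph{product system} $D=(D_t)_{t\ge0}$ consists of correspondences over $\cB$, with $D_0=\cB$, and associative identifications $D_s\odot D_t=D_{s+t}$, written as products. A \emph{subsystem} $E$ consists of closed subbimodules with $E_0=\cB$ and $E_s\odot E_t=E_{s+t}$. It is \emph{full} if, for each $t$, the inner products of $E_t$ span a dense subspace of $\cB$. We impose no continuity conditions on subsystems, embeddings, or isomorphisms.

A \emph{unit} is a family $u_t\in D_t$ with $u_0=1$ and $u_su_t=u_{s+t}$. It is \emph{central} (\emph{unital}) if all $u_t$ are central (unit vectors). A set $S$ of units is \emph{continuous} if all the semigroups $\AB{u_t,\bullet u'_t}$, $u,u'\in S$, are uniformly continuous. A system is \emph{type I} if a continuous set of units generates it, and \emph{spatial} if it has a central unital unit $\om$. For such an $\om$, the set $S\cup\{\om\}$ is continuous if and only if $\norm{u_t-\om_t}\to0$ as $t\to0$ for each $u\in S$.

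If $u$ is a continuous unit, there is $\tau>0$ with $|u_s|^2\ge\frac14$ for $s\le\tau$. Hence
\begin{equation}\label{cancel}
\norm{u_{\tau-t}\,x}\ge\tfrac12\norm{x}\qquad(x\in D_t,\ t\le\tau).
\end{equation}
It also follows that all $|u_t|^2$ are invertible. In particular, type I systems are full.

For von Neumann correspondences the same definitions apply with strong closures. Continuity of units still refers to the norm.

The \emph{time ordered system} $\G(F)$ over a correspondence $F$ has the fibres
\[
\G_t(F)=\om_t\cB\oplus\bigoplus_{n\ge1}L^2\bigl(\{t>r_n>\dots>r_1\ge0\},F^{\odot n}\bigr).
\]
The product shifts the left factor and concatenates, and the vacuum $\om$ is a central unital unit. In the von Neumann case we write $\ol\G(F)$ for the strong closure. A system is \emph{Fock} if it is isomorphic to a time ordered system. We use three bimodule maps. The first is the vacuum component $P_0x=\AB{\om_t,x}$. The second is the isometry $J_t\zeta=t^{-1/2}1_{[0,t)}\zeta$ from $F$ into the one-particle sector. The third is the mean $\mu_t=t^{-1/2}J_t^*$ of the one-particle component.

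\begin{fact}[\cite{LiSk01,BBLS04}]
For $\beta\in\cB$ and $\zeta\in F$ there is a unit $\xi(\beta,\zeta)$ of $\G(F)$ with vacuum component $e^{t\beta}$ and $n$-particle component
\[
e^{(t-r_n)\beta}\zeta\odot e^{(r_n-r_{n-1})\beta}\zeta\odot\dots\odot e^{(r_2-r_1)\beta}\zeta e^{r_1\beta}.
\]
These are exactly the units $u$ for which $\{u,\om\}$ is continuous. The units $\xi(0,\zeta)$ generate $\G(F)$. The semigroup $\AB{\xi_t(\beta,\zeta),\bullet\,\xi_t(\beta',\zeta')}$ has the generator
\begin{equation}\label{gen}
b\longmapsto\AB{\zeta,b\zeta'}+\beta^*b+b\beta'.
\end{equation}
\end{fact}

The explicit formula shows that $\xi_t(\beta,\zeta)$ is holomorphic in $(\beta,\zeta)$ and that
\begin{equation}\label{expand}
\xi_t(\beta,\zeta)=\om_t+\sqrt t\,J_t\zeta+O(t)\qquad(0<t\le1),
\end{equation}
uniformly for bounded parameters. In the von Neumann case, $\zeta\mapsto\xi_t(0,\zeta)$ is strongly continuous on bounded sets, because each map $\zeta\mapsto\zeta^{\odot n}$ is.

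\begin{fact}[{\cite[Theorem 6.3]{Ske06}}]\label{Ske}
Suppose a system is generated by a continuous set $S$ containing a central unital unit $\om$. Then it is Fock with vacuum $\om$, and the members of $S$ have the form $\xi(\beta,\zeta)$. By taking strong closures, the same holds for von Neumann correspondences.
\end{fact}

\begin{fact}[\cite{ChEv79,BBLS04}]\label{CE}
Every bounded derivation from a von Neumann algebra into a von Neumann correspondence over it is inner. A system of von Neumann correspondences generated by a continuous set $S$ has a central unital unit $\om$ such that $S\cup\{\om\}$ is continuous.
\end{fact}

We pass between the two settings by biduals. If $F$ is a correspondence over $\cB$, then $F^{**}$, a corner in the bidual of the linking algebra, is a von Neumann correspondence over $\cB^{**}$. It is the unique one that contains $F$, with its given inner product and actions, as a weak$^*$ dense subspace. Consequently, biduals respect tensor products, and a product system $D$ has a bidual system $D^{**}$. A continuous generating set for $D$ is also one for $D^{**}$. Kaplansky's density theorem is available for modules through the linking algebra. We shall also use the Hahn--Banach theorem in the following form.

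\begin{fact}\label{HB}
If $C$ is a convex subset of a Banach space $Y$ and $y\in Y^{**}$ is in the weak$^*$ closure of $C$, then $\inf_{x\in C}\norm x\le\norm y$.
\end{fact}

In the next lemma, $F$ may be a correspondence over an algebra that contains $\cB$ as a unital subalgebra. Let $D_t$ be norm closed $\cB$-subbimodules of $\G_t(F)$, or of $\ol\G_t(F)$, with $D_sD_t\subset D_{s+t}$. Put
\[
\cP(D)=\{(\beta,\zeta):\xi_t(\beta,\zeta)\in D_t\text{ for all }t>0\}.
\]
This set is norm closed. The lemma is a version of the Trotter products in \cite{Ske06,LiSk08}.

\begin{lem}\label{trotter}
Let $(\beta_i,\zeta_i)\in\cP(D)$ and $a_i,b_i,c\in\cB$ be finitely many elements with $\sum a_ib_i=1$. Then $(\beta,\zeta)=(c+\sum a_i\beta_ib_i,\sum a_i\zeta_ib_i)$ belongs to $\cP(D)$.
\end{lem}

\begin{proof}
Put $y_t=\sum a_i\xi_t(\beta_i,\zeta_i)b_ie^{tc}\in D_t$. Both $y_t$ and $\xi_t(\beta,\zeta)$ have vacuum component $1+t\beta+O(t^2)$, one-particle component $\sqrt tJ_t\zeta+O(t^{3/2})$, and remainder $O(t)$. So the four maps $\AB{x,\bullet x'}$ with $x,x'\in\{y_t,\xi_t(\beta,\zeta)\}$ are all of the form $\id+tL+O(t^2)$ with the same $L$. Their $n$th powers at time $t/n$ converge to $e^{tL}$. Hence $\norm{(y_{t/n})^n-\xi_t(\beta,\zeta)}\to0$.
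\end{proof}

Call a subset of $F$ \emph{invariant} if it has the form $\zeta+G$, where $G$ is a closed subbimodule containing $[\cB,\zeta]$. Let $E(\zeta+G)$ be the subsystem generated by the units $\xi(0,\eta)$ with $\eta\in\zeta+G$. Then
\begin{equation}\label{mean}
\mu_t(x)\in\zeta P_0x+G\qquad\bigl(x\in E_t(\zeta+G),\ t>0\bigr).
\end{equation}
Indeed, for $x=b_n\xi_{t_n}(0,\eta_n)\cdots b_1\xi_{t_1}(0,\eta_1)b_0$ we have $P_0x=b_n\cdots b_0$ and $\mu_t(x)=\sum_k\frac{t_k}t\,b_n\cdots b_k\eta_kb_{k-1}\cdots b_0$. Formula \eqref{mean} holds equally in the von Neumann case.

The last lemma of this section concerns units that need not form a continuous set together with the vacuum.

\begin{lem}\label{invert}
If $u$ is a continuous unit of $\G(F)$, then every $P_0u_t$ is invertible.
\end{lem}

\begin{proof}
The elements $y_t=P_0u_t$ form a semigroup. The subspaces $\G_{\tau-t}(F)\om_t$ increase to a dense subspace of $\G_\tau(F)$ as $t\downarrow0$. Thus $u_{\tau-t}(u_t-\om_ty_t)\to0$, and \eqref{cancel} gives $\norm{u_t-\om_ty_t}\to0$. So $y_t^*\bullet y_t\to\id$ in norm. For small $t$, therefore, $y_t^*y_t$ is invertible and the map $y_t^*\bullet y_t$ is injective. This map annihilates $1-y_t(y_t^*y_t)^{-1}y_t^*$. Hence $y_t$ is invertible for small $t$, and then for all $t$.
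\end{proof}

\section{Subsystems of type I systems}\label{sub}

A subsystem that is not full cannot be type I. Such subsystems exist for trivial reasons: in the system $D_t=\cB$, take $E_t$ to be a fixed proper ideal for $t>0$. We show that there is no further obstruction.

We begin with a von Neumann algebra $\cM$ and a subsystem $E$ of $\ol\G(V)$. The projections $Q_t$ onto $E_t$ are bimodule maps with $Q_{s+t}=Q_s\odot Q_t$. So they send units to units. The elements $\AB{\om_t,Q_t\om_t}$ form a semigroup of positive central contractions. Being monotone, this semigroup has the form $z^t$ $(t>0)$ for a central element $0\le z\le1$.

\begin{lem}\label{support}
If $E$ is full, then $z$ has support $1$, and for each $\tau>0$ the projections $\id_{\tau-t}\odot Q_t$ on $\ol\G_\tau(V)$ increase to the identity as $t\downarrow0$.
\end{lem}

\begin{proof}
These projections increase to a projection $R\ge Q_\tau$. Let $p$ be the support of $z$. For $x\in\ol\G_{\tau-s}(V)\om_s$ and $t\le s$ we have $\AB{x,(\id\odot Q_t)x}=|x|^2z^t$. So $\AB{x,Rx}=|x|^2p$ for these $x$ and, by density, for all $x$. In particular $|x|^2=|x|^2p$ on $E_\tau$. Fullness gives $p=1$, and hence $R=\id$.
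\end{proof}

\begin{thm}\label{vN}
Every full subsystem of a type I system of von Neumann correspondences is type I, and hence Fock.
\end{thm}

\begin{proof}
By Facts \ref{Ske} and \ref{CE}, the ambient system is some $\ol\G(V)$. Since $z$ need not be invertible, the unit $Q_t\om_t$ need not be continuous. We therefore change the generating set.

The central projections $e_n=1_{[1/n,1]}(z)$ increase to $1$. The strong limits $\om'_t=\lim_nQ_t\om_tz^{-t/2}e_n$ form a central unital unit of $E$ with $\AB{\om_t,\om'_t}=z^{t/2}$. Thus $\norm{(\om_t-\om'_t)e_n}^2\le2(1-n^{-t/2})$. For $\zeta\in e_nVe_n$ put
\[
u_t=\xi_t(0,\zeta)e_n+\om'_t(1-e_n).
\]
As $e_n$ commutes with $\xi_t(0,\zeta)$ and with $\om'_t$, this is a unit. It satisfies $\norm{u_t-\om'_t}\to0$. Let $S$ be the set of these units, for all $n$ and $\zeta$. The subsystem generated by $S$ contains every $\ol\G_t(e_nVe_n)e_n$, so it is all of $\ol\G(V)$. Hence the units $Q_tu_t$, $u\in S$, generate $E$. They form a continuous set, because $\norm{Q_tu_t-\om'_t}\le\norm{u_t-\om'_t}$.
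\end{proof}

In the $C^*$-case the projections $Q_t$ exist only in the bidual, and we have to find units that belong to the original system. Let $D$ be generated by a continuous set $S$, and put $\cM=\cB^{**}$. Choose a central unital unit $\om$ of $D^{**}$ such that $S\cup\{\om\}$ is continuous, and identify $D^{**}=\ol\G(V)$ as in Fact \ref{Ske}. Fix $(\beta_0,\zeta_0)\in\cP(D)$.

\begin{lem}\label{param}
There is a correspondence $F\subset V$ over $\cB$ with $F^{**}=V$ and $[\cB,\zeta_0]\subset F$ such that
\[
\cP(D)=\{(\beta_0-\AB{\zeta_0,\eta}+b,\ \zeta_0+\eta):\eta\in F,\ b\in\cB\}.
\]
\end{lem}

\begin{proof}
Put $F=\{\zeta-\zeta_0:(\beta,\zeta)\in\cP(D)\}$. By Lemma \ref{trotter}, this is a $\cB$-bimodule containing $[\cB,\zeta_0]$. By \eqref{gen}, any two members of $\cP(D)$ satisfy $\AB{\zeta,\zeta'}+\beta^*+\beta'\in\cB$. Taking differences, we get $\AB{F,F}\subset\cB$ and $\beta-\beta_0+\AB{\zeta_0,\zeta-\zeta_0}\in\cB$. Together with Lemma \ref{trotter}, this proves the formula. As $\cP(D)$ is closed, so is $F$.

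The weak$^*$ closure $\ol F$ is an $\cM$-bimodule containing $[\cM,\zeta_0]$. By Lemma \ref{trotter} for $\cM$, the units $\xi(0,\zeta)$ with $\zeta\in\zeta_0+\ol F$ generate $\ol\G(V)$. Applying \eqref{mean} to $x=J_tv$ shows that $v\in\ol F$ for every $v\in V$.
\end{proof}

\begin{thm}\label{Cstar}
Let $D$ be a product system over a unital $C^*$-algebra that is generated by a continuous set $S$. Then every full subsystem $E$ is generated by a set $S'$ of units such that $S\cup S'$ is continuous. In particular, $E$ is type I.
\end{thm}

\begin{proof}
Let $Q_t$ be the projection of $D_t^{**}$ onto $E_t^{**}$.

\emph{Step 1: The vacuum can be chosen in $E^{**}$.} Fix $u\in S$ and $\tau$ as in \eqref{cancel}. By Lemma \ref{support}, the increasing union of the spaces $D_{\tau-t}\odot E_t$ is weak$^*$ dense in $D_\tau^{**}$. Hence it is norm dense in $D_\tau$. Thus $u_{\tau-t}(1-Q_t)u_t\to0$ in norm. By \eqref{cancel} we get $\norm{(1-Q_t)u_t}\to0$, and so $\norm{(1-Q_t)\om_t}\to0$. Therefore $z$ is invertible, and the central unital unit $\om'_t=Q_t\om_tz^{-t/2}$ satisfies $\norm{\om'_t-\om_t}\to0$.

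The set $S\cup QS\cup\{\om'\}$ is continuous. We use this set to identify $D^{**}$ with $\ol\G(V)$, and write $\om$ for $\om'$ from now on. The system $E^{**}$ contains the vacuum and is generated by $QS$. By Lemma \ref{trotter}, $\cP(E^{**})=\cM\times G$ for a subbimodule $G$ of $V$. Kaplansky's theorem and the strong continuity of $\xi_t(0,\cdot)$ show that $G$ is strongly closed. So $E^{**}=\ol\G(G)$. If $q$ is the projection onto $G$, then
\begin{equation}\label{Qq}
Q_t\om_t=\om_t,\qquad Q_tJ_t=J_tq.
\end{equation}

\emph{Step 2: Linearization.} Take $F$, $\beta_0$, $\zeta_0$ from Lemma \ref{param}, and put $u^\eta=\xi(\beta_0-\AB{\zeta_0,\eta},\zeta_0+\eta)$ for $\eta\in F$. These are units of $D$. Let $X=\C\oplus F$ with the sum norm, so that $X^{**}=\C\oplus V$. Define
\[
R\colon X^{**}\to V,\qquad R(\alpha,v)=(1-q)(\alpha\zeta_0+v),\qquad W=\ker R.
\]
We claim:
\begin{equation}\label{claim}
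\text{If $C\subset X$ is bounded and convex and $\ol C^{\,w^*}\!\cap W\ne\emptyset$, then }\inf_{x\in C}\norm{Rx}=0.
\end{equation}
To see this, consider the linear maps
\[
\Lambda_t\colon X\to D_t,\qquad\Lambda_t(\alpha,\eta)=\alpha u^0_t+\frac{d}{ds}\Big|_{s=0}u_t^{s\eta}.
\]
By \eqref{expand} and Cauchy's estimate, there is $c>0$ such that, for $0<t\le1$,
\[
\norm{\Lambda_t(\alpha,\eta)-\alpha\om_t-\sqrt t\,J_t(\alpha\zeta_0+\eta)}\le ct\norm{(\alpha,\eta)}.
\]
This inequality extends to $X^{**}$ by weak$^*$ continuity. With \eqref{Qq} it gives
\begin{equation}\label{lin}
\norm{(1-Q_t)\Lambda_t^{**}w-\sqrt t\,J_tRw}\le ct\norm w\qquad(w\in X^{**}).
\end{equation}
We may assume that $C$ lies in the unit ball. Let $w\in W$ be in its weak$^*$ closure. Then $(1-Q_t)\Lambda_t^{**}w$ has norm at most $ct$ and lies in the weak$^*$ closure of $\Lambda_tC+E_t$. Fact \ref{HB} provides $x\in C$ with $\norm{(1-Q_t)\Lambda_tx}\le2ct$. By \eqref{lin}, $\norm{Rx}\le3c\sqrt t$. Letting $t\to0$ proves \eqref{claim}.

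\emph{Step 3: $W\cap X$ is weak$^*$ dense in $W$.} For $x\in X$, the element $x-(0,Rx)$ lies in $W$. Apply \eqref{claim} to the closed ball of radius $\norm{Rx}$ about $x$. We obtain $x'\in X$ with $\norm{x'-x}\le\norm{Rx}$ and $\norm{Rx'}\le\frac12\norm{Rx}$. Iteration yields
\[
\operatorname{dist}(x,W\cap X)\le2\norm{Rx}\qquad(x\in X).
\]
Now let $w\in W$, and let $U$ be a convex weak$^*$ open neighbourhood of $w$. By \eqref{claim} and the last inequality, the set $\{x\in U\cap X:\norm x\le\norm w\}$ has distance zero from $W\cap X$. As $U$ is arbitrary, $w$ lies in the weak$^*$ closure of $W\cap X$.

\emph{Step 4: Conclusion.} Since $(1,-\zeta_0)\in W$, Step 3 provides an element $(1,\eta_1)\in W\cap X$. Then
\[
W=\C(1,\eta_1)+(0\oplus G),\qquad W\cap X=\C(1,\eta_1)+(0\oplus(F\cap G)).
\]
So $F\cap G$ is weak$^*$ dense in $G$. Put $S'=\{u^\eta:\eta\in\eta_1+(F\cap G)\}$. These units take their values in $D_t\cap E_t^{**}=E_t$, and $S\cup S'$ is continuous. Let $E'\subset E$ be the subsystem they generate. By Lemma \ref{trotter}, $(E')^{**}$ contains $\xi(0,\zeta)$ for all $\zeta\in\zeta_0+\eta_1+(F\cap G)$. By Kaplansky's theorem, it does so for all $\zeta\in G$. Thus $(E')^{**}=E^{**}$, which means $E'=E$.
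\end{proof}

\begin{cor}\label{list}
Let $F$ be a correspondence over a unital $C^*$-algebra. The map $A\mapsto E(A)$ is a bijection from the invariant subsets of $F$ onto the full subsystems of $\G(F)$. Moreover, $E(A)$ is Fock if and only if it is spatial, and this happens if and only if $A$ contains a central element.
\end{cor}

\begin{proof}
By Theorem \ref{Cstar}, a full subsystem $E$ is generated by units $\xi(\beta,\zeta)$. By Lemma \ref{trotter}, $\cP(E)=\cB\times A$ for an invariant set $A$, and $E=E(A)$. By \eqref{mean}, the unit $\xi(0,\eta)$ belongs to $E(A)$ only if $\eta\in A$. This gives the bijection.

If $\eta\in A$ is central, then $\xi(-\frac12|\eta|^2,\eta)$ is a central unital unit of $E(A)$, and $E(A)$ is Fock by Fact \ref{Ske}. Fock systems are spatial. Finally, if $u$ is any central unital unit of $E(A)$, then $\mu_1(u_1)(P_0u_1)^{-1}$ is a central element of $A$, by Lemma \ref{invert} and \eqref{mean}.
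\end{proof}

\section{Simple algebras}\label{simple}

By Corollary \ref{list}, the system $E(\zeta+G)$ is Fock exactly when the derivation $b\mapsto[b,\zeta]$ is inner as a derivation into $G$. Sakai \cite{Sak68} proved that derivations of a simple unital $C^*$-algebra into itself are inner. We need the same statement for arbitrary correspondences. The idea is to attach a mean and a variance to averages of the derivation, and to maximize the variance.

For a closed ideal $I$ with quotient map $\pi$, put $F_I=\{x\in F:|x|^2\in I\}$. This is a closed subbimodule, and $F/F_I$ is a Hilbert $\cB/I$-module with norm $\norm{\pi(|x|^2)}^{1/2}$.

\begin{thm}\label{sakai}
Let $d$ be a bounded derivation from $\cB$ into a correspondence $F$ over $\cB$.
\begin{enumerate}
\item For each maximal ideal $I$ there is $\zeta\in F$ with $d(b)-[b,\zeta]\in F_I$ for all $b\in\cB$.
\item If $\cB$ is a finite direct sum of simple algebras, then $d$ is inner.
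\end{enumerate}
\end{thm}

\begin{proof}
Call a finite family $v=(v_i)$ in $\cB$ with $\sum v_i^*v_i=1$ a \emph{column}, and put
\[
m(v)=\sum_iv_i^*d(v_i)\in F,\qquad\sigma(v)=\sum_i|d(v_i)|^2-|m(v)|^2\in\cB.
\]
Expanding both sides shows that
\begin{equation}\label{var}
\sum_i|d(v_i)b-v_iy|^2=b^*\sigma(v)b+|m(v)b-y|^2\qquad(b\in\cB,\ y\in F).
\end{equation}
In particular, $\sigma(v)\ge0$. By Fact \ref{CE}, $d^{**}$ is implemented by some $\chi\in F^{**}$. So $\sigma(v)\le\sum|v_i\chi-\chi v_i|^2\le4\norm\chi^2$, and
\[
r=\sup_v\norm{\pi(\sigma(v))}<\infty.
\]

For columns $v$ and $w$, let $vw$ be the column $(v_iw_j)$, and put $y=m(vw)$. We have $d(v_iw_j)-v_iw_jy=d(v_i)w_j-v_i(w_jy-d(w_j))$. Applying \eqref{var} first to $vw$ and then to $v$, we find
\begin{equation}\label{concave}
\sigma(vw)=\sum_{i,j}|d(v_iw_j)-v_iw_jy|^2\ge\sum_jw_j^*\sigma(v)w_j.
\end{equation}

Call $v$ \emph{$\ve$-good} if $\pi(\sigma(v))\ge(r-\ve)1$. Such columns exist for every $\ve>0$. Indeed, choose $v$ such that $g=(\pi(\sigma(v))-(r-\ve))_+\ne0$. As $\cB/I$ is simple and unital, there are finitely many $a_j\in\cB/I$ with $\sum a_j^*g^2a_j=1$. Lift $(ga_j)$ to a family $(w_j)$ with $\sum w_j^*w_j\le1$, and add the entry $(1-\sum w_j^*w_j)^{1/2}\in I$ to obtain a column $w$. Since $g\pi(\sigma(v))g\ge(r-\ve)g^2$, inequality \eqref{concave} shows that $vw$ is $\ve$-good.

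Let $v$ and $v'$ be $\ve$-good. The column $v''=2^{-1/2}(v,v')$ satisfies
\[
\sigma(v'')=\tfrac12\sigma(v)+\tfrac12\sigma(v')+\tfrac14|m(v)-m(v')|^2.
\]
Since $\pi(\sigma(v''))\le r$, we get $\pi(|m(v)-m(v')|^2)\le4\ve$. Hence there is $\zeta\in F$ such that the means of $\ve$-good columns converge to $\zeta$ modulo $F_I$ as $\ve\to0$.

Let $u\in\cB$ be unitary. If $v$ is $\ve$-good, then so is $vu$, by \eqref{concave}. Moreover, $m(vu)=u^*m(v)u+u^*d(u)$. In the limit, $\zeta=u^*\zeta u+u^*d(u)$ modulo $F_I$, that is, $d(u)-[u,\zeta]\in F_I$. The unitaries span $\cB$, so (1) follows.

For (2), let $p_k$ be the units of the simple summands. Part (1) for the ideal $(1-p_k)\cB$ gives $\zeta_k$ with $d(b)p_k=[b,\zeta_k]p_k$. Then $\sum\zeta_kp_k$ implements $d$.
\end{proof}

\begin{prop}\label{innerFock}
Suppose every bounded derivation from $\cB$ into a correspondence over $\cB$ is inner. Then every system $D$ generated by a continuous set $S$ is Fock, in such a way that the members of $S$ have the form $\xi(\beta,\zeta)$.
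\end{prop}

\begin{proof}
We use Lemma \ref{param}. The derivation $[\,\cdot\,,\zeta_0]$ into $F$ is inner, so $\cP(D)$ contains a pair $(\beta,\zeta)$ with $[\cB,\zeta]=0$. The generator $L(b)=|\zeta|^2b+\beta^*b+b\beta$ leaves $\cB$ invariant. Hence so does the derivation $b\mapsto L(b)-L(1)b=[b,\beta]$. This derivation is inner, too. After subtracting an element of $\cB$ from $\beta$, we may therefore assume $[\cB,\beta]=0$. Now $L(1)$ is in the centre of $\cB$, and $\xi(\beta-\frac12L(1),\zeta)$ is a central unital unit of $D$. Together with $S$ it forms a continuous set, so Fact \ref{Ske} applies.
\end{proof}

\section{The counter examples}\label{counter}

Suppose $\cB$ is not a finite direct sum of simple algebras. Then some maximal ideal $I$ is not a direct summand. Otherwise the algebraic sum of the simple direct summands would lie in no maximal ideal, and so would contain $1$.

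Fix such an $I$, with quotient map $\pi$. By maximality, the annihilator of $I$ is zero. So we may regard $\cB$ as a subalgebra of the multiplier algebra $M(I)$. Let $Z$ be the centre of $M(I)$, which is also the commutant of $I$ in $M(I)$. Note that $Z+I$ is a $C^*$-algebra. The standard facts on multipliers and approximate units used below can be found in \cite{Ped79}.

\begin{lem}\label{dich}
If $\cB$ is separable, then at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a self-adjoint contraction $h\in M(I)\setminus(Z+I)$ with $[\cB,h]\subset I$.
\item[(b)] $\cB/I$ is a matrix algebra, and there is a self-adjoint $\lambda\in Z\setminus\cB$.
\end{enumerate}
\end{lem}

\begin{proof}
First suppose that $\cA=\cB/I$ is a matrix algebra. Then $M(I)/I$ is generated by $\cA$ and its relative commutant. If (a) fails, it follows that $\cB$ and $Z$ generate $M(I)$. The multiplier algebra of a separable nonunital algebra is nonseparable. So $Z\not\subset\cB$, and (b) holds.

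Now suppose that $\cA$ is infinite-dimensional. We prove (a). Represent $\cA$ irreducibly on $H$. Then $\dim H=\infty$, and $B(H)$ is a direct summand of $\cA^{**}$. Let a finite subset $\Omega\subset\cA$ and $\ve>0$ be given. A quasicentral approximate unit of the compact operators provides a finite rank operator $0\le k\le1$ with $\norm k>\frac12$ and $\norm{[k,a]}<\ve$ for $a\in\Omega$. Choose unit vectors $f,f'\in H$ with $\AB{f,kf}>\frac12$ and $kf'=0$. Then $k$ is in the weak$^*$ closure of the convex set
\[
\{x=x^*\in\cA:\norm x\le1,\ \AB{f,xf}-\AB{f',xf'}>\tfrac12\}.
\]
By Fact \ref{HB}, applied to the tuples $([x,a])_{a\in\Omega}$, some $x$ in this set has $\norm{[x,a]}<\ve$ for all $a\in\Omega$. By Kadison's transitivity theorem, a unitary $v\in\cA$ sends $f$ to $f'$. Then $\norm{[x,v]}>\frac12$.

Let $(b_j)$ be dense in $\cB$. Lifting, we obtain contractions $x_n=x_n^*$ and $a_n$ in $\cB$ with
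\[
\norm{\pi([x_n,b_j])}<2^{-n}\quad(j\le n),\qquad\norm{\pi([x_n,a_n])}>\tfrac12.
\]
Let $(e_m)$ be an approximate unit of $I$ that is quasicentral for $\cB$ and satisfies $e_{m+1}e_m=e_m$. Choose $l_1<m_1<l_2<m_2<\dots$ so that the mutually orthogonal elements $g_n=e_{m_n}-e_{l_n}$ satisfy
\begin{gather*}
\norm{[g_n,a_n]},\ \norm{[g_n,b_j]},\ \norm{g_n[x_n,b_j]}\le2^{-n}\qquad(j\le n),\\
\norm{g_n^2[x_n,a_n]g_n^2}>\tfrac12.
\end{gather*}
The first line holds as soon as $l_n$ is large, because $g_n=g_n(1-e_{l_n-1})$. The second then holds for large $m_n$, because $g_n\to1-e_{l_n}$ strictly as $m_n\to\infty$.

The sum $h=\sum g_nx_ng_n$ converges strictly to a self-adjoint contraction. For $n\ge j$ we have $\norm{[g_nx_ng_n,b_j]}\le3\cdot2^{-n}$. So $[\cB,h]\subset I$. Since $g_nhg_n=g_n^2x_ng_n^2$, we also have $\norm{[g_nhg_n,a_n]}\ge\frac12-4\cdot2^{-n}$. But if $h=z+y$ with $z\in Z$ and $y\in I$, then $[g_nhg_n,a_n]=z[g_n^2,a_n]+[g_nyg_n,a_n]\to0$. Hence $h\notin Z+I$.
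\end{proof}

When $\cB/I$ is a matrix algebra, we fix a unital CP-map $\vp\colon M(I)\to\cB$ with
\begin{equation}\label{phi}
\vp(I)=0,\qquad\vp(b)-b\in I\quad(b\in\cB).
\end{equation}
To obtain it, extend $\pi$ to $M(I)$ by Arveson's extension theorem, and compose with a unital completely positive lifting $\cB/I\to\cB$.

\begin{thm}\label{ex1}
Let $\cB$ be separable and not a finite direct sum of simple algebras. Then there are a correspondence $F$ and $\zeta\in F$ such that the subsystem $E\subset\G(F)$ generated by $\xi(0,\zeta)$ has no central unit vector in any fibre $E_t$, $t>0$.
\end{thm}

\begin{proof}
We first construct $F$ and a unit vector $\zeta$ such that $\AB{\zeta,b\zeta}-b\in I$ for all $b\in\cB$, and such that $\zeta+F_I$ contains no central element.

In case (a), put $\zeta=e^{ih}$ and $F=\zeta\cB\subset M(I)$, with $\AB{x,y}=x^*y$. Since $[\cB,\zeta]\subset I$, this is a correspondence, and $F_I=I$. Central elements of $F$ lie in $Z$. If $\zeta+I$ contained one, then $\zeta$, and hence $h=-i\log\zeta$, would belong to $Z+I$.

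In case (b), let $(F,\zeta)$ be the GNS-construction of $\vp|_\cB$. By \eqref{phi}, $IF=0$. A central element $x$ therefore satisfies $xI=0$, and so $x=0$. But $0\notin\zeta+F_I$, because $|\zeta|^2=1$.

In both cases, expanding $|[b,\zeta]|^2$ shows that $[b,\zeta]\in F_I$. So $\zeta+F_I$ is invariant, and $E\subset E(\zeta+F_I)$. By \eqref{gen}, the unit $\xi=\xi(0,\zeta)$ satisfies $\pi(\AB{\xi_s,b\xi_s})=e^s\pi(b)$. Computing with products $b_n\xi_{t_n}\cdots b_1\xi_{t_1}b_0$ over a common partition, we obtain
\[
\pi(\AB{x,y})=e^t\,\pi(P_0x)^*\pi(P_0y)\qquad(x,y\in E_t).
\]
Suppose $x\in E_t$ is a central unit vector. Then $\pi(P_0x)$ is a nonzero central element of the simple algebra $\cB/I$, that is, a scalar $\alpha\ne0$. By \eqref{mean}, the central element $\alpha^{-1}\mu_t(x)$ lies in $\zeta+F_I$. This is a contradiction.
\end{proof}

\begin{thm}\label{ex2}
Under the same hypothesis, there is a type I system over $\cB$, generated by at most two units, that does not embed into any time ordered system over $\cB$.
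\end{thm}

\begin{proof}
In case (a), the correspondences $D_t=e^{ith}\cB$ form a product system under the multiplication of $M(I)$. It is generated by the continuous unit $u_t=e^{ith}$. Suppose it embeds into a time ordered system. By Lemma \ref{invert}, the vacuum component $y\in\cB$ of the image of $u_1$ is invertible. As $P_0$ is a bimodule map, $by=ye^{-ih}be^{ih}$ for all $b\in\cB$. So $z=ye^{-ih}$ is an invertible element of $Z$. Also, $\pi(y)$ is central, so that $y\in\C1+I$. Thus $e^{ih}=z^{-1}y\in Z+I$, contradicting (a).

In case (b), let $(F',\zeta)$ be the GNS-construction of $\vp$ as a map on $M(I)$. Consider the units
\[
u^j=\xi\bigl(-\tfrac12\lambda^2-j\lambda,\ \zeta(\lambda+j)\bigr)\qquad(j=0,1)
\]
of $\G(F')$. By \eqref{gen}, the semigroup $\AB{u^j_t,\bullet u^k_t}$ has the generator
\[
b\longmapsto(\lambda+j)(\lambda+k)(\vp(b)-b)+jk\,b.
\]
By \eqref{phi}, these generators leave $\cB$ invariant. Hence $u^0$, $u^1$, and $\cB$ generate a type I system $D$ over $\cB$. Since $IF'=0$, we have
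\[
au^1_1=(ae^{-\lambda})u^0_1\qquad(a\in I).
\]
This is a relation in the $\cB$-bimodule $D_1$. Suppose $D$ embeds into a time ordered system over $\cB$, and let $y_j\in\cB$ be the vacuum component of the image of $u^j_1$. Then $ay_1=ae^{-\lambda}y_0$ for all $a\in I$. By Lemma \ref{invert}, $e^{-\lambda}=y_1y_0^{-1}\in\cB$. So $\lambda\in\cB$, contradicting (b).
\end{proof}

We can now put the pieces together.

\begin{thm}\label{main}
For a separable unital $C^*$-algebra $\cB$, the following are equivalent.
\begin{enumerate}
\item Every full subsystem of a Fock system over $\cB$ is Fock.
\item Every type I system over $\cB$ embeds into a Fock system.
\item Every type I system over $\cB$ is Fock.
\item Every bounded derivation from $\cB$ into a correspondence over $\cB$ is inner.
\item $\cB$ is a finite direct sum of simple $C^*$-algebras.
\end{enumerate}
Without separability, $(5)\Rightarrow(4)\Rightarrow(3)$ still holds, and $(3)$ implies $(1)$ and $(2)$.
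\end{thm}

\begin{proof}
Theorem \ref{sakai} and Proposition \ref{innerFock} give $(5)\Rightarrow(4)\Rightarrow(3)$. Condition (3) implies (2) trivially, and it implies (1) by Theorem \ref{Cstar}. If $\cB$ is separable and (5) fails, then (1) fails by Theorem \ref{ex1} and (2) fails by Theorem \ref{ex2}.
\end{proof}

Separability cannot be omitted from the equivalence.

\begin{prop}\label{BH}
For $H=\ell^2$, the $C^*$-algebra $B(H)$ satisfies $(1)$--$(4)$, but not $(5)$.
\end{prop}

\begin{proof}
Only (4) needs proof. Let $d\colon B(H)\to F$ be a bounded derivation, and let $K$ be the ideal of compact operators. By Theorem \ref{sakai}(1), we may assume that $d$ maps into $F_K$. Regard $F$ as a space of operators from $H$ to $H'=F\odot H$, and let $\rho$ be the left action on $H'$. Then $F_K$ consists of all compact operators $H\to H'$. Fix a unit vector $f_0\in H$, and define $v\in B(H,H')$ by $vf=-d(ff_0^*)f_0$. The derivation property gives $d(b)=\rho(b)v-vb$. It suffices to show that $v$ is an intertwiner plus a compact operator.

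Let $P$ be the projection onto $\ol{\rho(K)H'}$. On its range, $\rho$ is a multiple of the identity representation. By Johnson and Parrott \cite{JoPa72}, an operator that commutes with a type I factor modulo compact operators is a compact perturbation of an element of the commutant. Applied to the factor $\{\rho(b)P\oplus b\}$ on $PH'\oplus H$, this takes care of $Pv$.

Put $w=(1-P)v$. Then $w^*w$ is central modulo $K$, so $w^*w\in c1+K$ for a scalar $c$. The map $\psi(b)=w^*\rho(b)w$ vanishes on $K$ and satisfies $\psi(b)-cb\in K$. If $c\ne0$, then $\id-c^{-1}\psi$ is a bounded projection of $B(H)$ onto $K$. Passing to diagonals would give a bounded projection of $\ell^\infty$ onto $c_0$, which does not exist by Phillips' theorem. So $c=0$, and $w$ is compact.
\end{proof}

\section{Spatial CP-semigroups}\label{CP}

A strongly continuous CP-semigroup $T$ on $\cB$ is \emph{spatial} if there is a norm continuous semigroup $(c_t)$ in $\cB$ such that all maps $T_t-c_t^*\bullet c_t$ are completely positive. By \cite[Section 4]{BLS10}, this holds if and only if $T$ has a bounded generator $L$ of \emph{Christensen--Evans form}. The latter means that $L-\beta^*\bullet-\bullet\beta$ is completely positive for some $\beta\in\cB$. The theorem of Christensen and Evans \cite{ChEv79} provides such a $\beta$ only in a weak closure of $\cB$.

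\begin{thm}
If $\cB$ is a finite direct sum of simple and commutative unital $C^*$-algebras, then every uniformly continuous CP-semigroup on $\cB$ is spatial. For separable $\cB$, the converse holds as well.
\end{thm}

\begin{proof}
Let $T_t=e^{tL}$. If $\cB$ is simple, recall from \cite{BhSk00} that $T_t=\AB{u_t,\bullet u_t}$ for a unit $u$ generating a product system. By Theorem \ref{sakai} and Proposition \ref{innerFock}, $u$ has the form $\xi(\beta,\zeta)$ in a Fock system over $\cB$. So \eqref{gen} is a Christensen--Evans form of $L$.

If $\cB=C(X)$, then for each $x\in X$ the measure $f\mapsto L(f)(x)$ is positive off $\{x\}$, and its mass at $x$ is at least $-\norm L$. Hence $L+\norm L\id$ is positive, and therefore completely positive.

For a direct sum, write $L=(L_{jk})$ and $T_t=((T_t)_{jk})$. For $j\ne k$, the map $L_{jk}=\lim_{t\to0}t^{-1}(T_t)_{jk}$ is completely positive. Each $L_{jj}$ generates the CP-semigroup $\lim_n((T_{t/n})_{jj})^n$, so it has Christensen--Evans form. Hence so does $L$.

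Conversely, let $\cB$ be separable, and suppose all uniformly continuous CP-semigroups on $\cB$ are spatial. A $*$-derivation $\delta$ generates such a semigroup, so $\delta(b)=\AB{\zeta,b\zeta}+\beta^*b+b\beta$. Then
\[
|[b,\zeta]|^2=\delta(b^*b)-\delta(b^*)b-b^*\delta(b)+b^*\delta(1)b=0.
\]
So $\zeta$ is central, and $\delta(b)=\delta(b)-\delta(1)b=[b,\beta]$. Thus all derivations of $\cB$ are inner. By Elliott \cite{Ell77} and Akemann and Pedersen \cite{AkPe79}, a separable unital $C^*$-algebra with this property is a finite direct sum of simple and homogeneous algebras. It remains to exclude a homogeneous summand of degree $k\ge2$ with infinite spectrum.

A nonisolated point of that spectrum gives a maximal ideal $I$ with $\cB/I=M_k$ that is not a direct summand. Case (a) of Lemma \ref{dich} cannot occur. Indeed, innerness of $[\,\cdot\,,h]$ would give $h\in b+Z$ for some $b\in\cB$ with $\pi(b)$ scalar, so that $h\in Z+I$. Hence we have $\lambda$ as in (b) and $\vp$ as in \eqref{phi}. Choose $w=w^*\in\cB$ such that $\pi(w)$ is not scalar. Put $\kappa=-\lambda w-\frac12\lambda^2$ and
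\begin{align*}
L(b)&=(\lambda+w)\vp(b)(\lambda+w)+\kappa b+b\kappa\\
&=wbw+(\lambda+w)(\vp(b)-b)(\lambda+w).
\end{align*}
By the first line, $L$ generates a CP-semigroup on $M(I)$. By the second, this semigroup leaves $\cB$ invariant. So $L-\beta^*\bullet-\bullet\beta$ is completely positive on $\cB$ for some $\beta\in\cB$.

Since $\vp(I)=0$, the multiplier $\gamma=\kappa-\beta$ satisfies $\gamma^*a+a\gamma\ge0$ for all positive $a\in I$. In each irreducible representation of $I$, it follows that $\gamma^*e+e\gamma\ge0$ for every projection $e$. The compression of this operator by $1-e$ vanishes, so $e\gamma(1-e)=0$. Thus $\gamma$ is scalar in each such representation, and $\gamma\in Z$. Consequently, $\lambda[w,b]=-[\beta,b]\in\cB$ for all $b\in\cB$. The set $\{a\in\cB:\lambda a\in\cB\}$ is a proper ideal containing $I$, so it equals $I$. Therefore $\pi(w)$ is central, a contradiction.
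\end{proof}

For instance, $C([0,1],M_2)$ carries a nonspatial uniformly continuous CP-semigroup, although all its derivations are inner.

\section{Remarks}\label{remarks}

\begin{rem}
The question in \cite{BLS10} is also asked for type II systems of von Neumann correspondences, that is, for systems that have a continuous unit but are not type I. By Fact \ref{CE}, such a system $D$ has a central unital unit $\om$, so it has type I subsystems. If $D_1$ has separable predual, then every full subsystem $E$ is spatial, and hence type I or type II.

To see this, define $Q_t$ and $z$ as in Section \ref{sub}, and let $p$ be the support of $z$. Then $Q_t\om_t(1-p)=0$ for $t>0$. For $0<s<s'<1$, the projection $\id_s\odot Q_{s'-s}\odot\id_{1-s'}$ annihilates $E_s\om_{1-s}(1-p)$ and fixes $E_{s'}\om_{1-s'}(1-p)$. So these submodules of $D_1$ are mutually orthogonal. If $p\ne1$, they are all nonzero by fullness, which contradicts separability. Hence $p=1$, and the unit $\om'$ from the proof of Theorem \ref{vN} is a central unital unit of $E$.
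\end{rem}

\begin{rem}
When $\cB/I$ is finite-dimensional, the construction from $\vp$ in Theorem \ref{ex1} uses neither $\lambda$ nor separability. So conditions (1), (3), (4), and (5) of Theorem \ref{main} are equivalent for all unital algebras whose simple quotients are finite-dimensional. This covers the commutative and, more generally, the postliminal ones. We have no structural description of all nonseparable algebras satisfying (1). It cannot depend on the ideal lattice alone, since $B(\ell^2)$ satisfies (1) and $K+\C1$ does not.
\end{rem}

\begin{rem}
The realization of a type I system inside a Fock system over $\cB^{**}$ is known; see \cite{BBLS04} and the introduction of \cite{Ske06}. The bimodules $F$ in Lemma \ref{param} and $G$ in $E(\zeta+G)$ are instances of the index of Ke\v cki\'c and Vujo\v sevi\'c \cite{KeVu15a}. For the example of \cite{BLS10}, the invariant set is $1+C_0[0,\infty)$, as computed in \cite{KeVu15b}. The point of Corollary \ref{list} is that it assumes nothing about units in the subsystem.
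\end{rem}

\begin{rem}
The proof of Theorem \ref{sakai} is modelled on the circumcentre argument for bounded isometric actions on Hilbert space. A dynamical relative is the theorem of Coronel, Navas, and Ponce \cite{CNP11}, which extends that of Gottschalk and Hedlund: a bounded cocycle of Hilbert space isometries over a minimal system has a continuous invariant section. In our setting, simplicity takes the place of minimality. Building multipliers from central sequences, as in Lemma \ref{dich}, is the method used in \cite{Ell77,AkPe79} to produce outer derivations. The observation that an outer derivation generates a nonspatial semigroup appears, for $K+\C1$, in \cite{BLS10}.
\end{rem}

\begin{thebibliography}{KeVu15b}

\bibitem[AkPe79]{AkPe79} C.A. Akemann and G.K. Pedersen, \emph{Central sequences and inner derivations of separable $C^*$-algebras}, Amer. J. Math. \textbf{101} (1979), 1047--1061.

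\bibitem[Arv89]{Arv89} W. Arveson, \emph{Continuous analogues of Fock space}, Mem. Amer. Math. Soc. \textbf{80} (1989), no.~409.

\bibitem[BBLS04]{BBLS04} S.D. Barreto, B.V.R. Bhat, V. Liebscher, and M. Skeide, \emph{Type I product systems of Hilbert modules}, J. Funct. Anal. \textbf{212} (2004), 121--181.

\bibitem[BLS10]{BLS10} B.V.R. Bhat, V. Liebscher, and M. Skeide, \emph{Subsystems of Fock need not be Fock: Spatial CP-semigroups}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2443--2456.

\bibitem[BhSk00]{BhSk00} B.V.R. Bhat and M. Skeide, \emph{Tensor product systems of Hilbert modules and dilations of completely positive semigroups}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{3} (2000), 519--575.

\bibitem[ChEv79]{ChEv79} E. Christensen and D.E. Evans, \emph{Cohomology of operator algebras and quantum dynamical semigroups}, J. London Math. Soc. \textbf{20} (1979), 358--368.

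\bibitem[CNP11]{CNP11} D. Coronel, A. Navas, and M. Ponce, \emph{On bounded cocycles of isometries over a minimal dynamics}, arXiv:1101.3523.

\bibitem[Ell77]{Ell77} G.A. Elliott, \emph{Some $C^*$-algebras with outer derivations, III}, Ann. of Math. \textbf{106} (1977), 121--143.

\bibitem[JoPa72]{JoPa72} B.E. Johnson and S.K. Parrott, \emph{Operators commuting with a von Neumann algebra modulo the set of compact operators}, J. Funct. Anal. \textbf{11} (1972), 39--61.

\bibitem[KeVu15a]{KeVu15a} D.J. Ke\v cki\'c and B. Vujo\v sevi\'c, \emph{On the index of product systems of Hilbert modules}, Filomat \textbf{29} (2015), 1093--1111.

\bibitem[KeVu15b]{KeVu15b} D.J. Ke\v cki\'c and B. Vujo\v sevi\'c, \emph{The index of a subspatial product system over a Hilbert $C^*$-module -- an example}, arXiv:1512.04521.

\bibitem[LiSk01]{LiSk01} V. Liebscher and M. Skeide, \emph{Units for the time ordered Fock module}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{4} (2001), 545--551.

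\bibitem[LiSk08]{LiSk08} V. Liebscher and M. Skeide, \emph{Constructing units in product systems}, Proc. Amer. Math. Soc. \textbf{136} (2008), 989--997.

\bibitem[Ped79]{Ped79} G.K. Pedersen, \emph{$C^*$-algebras and their automorphism groups}, Academic Press, 1979.

\bibitem[Sak68]{Sak68} S. Sakai, \emph{Derivations of simple $C^*$-algebras}, J. Funct. Anal. \textbf{2} (1968), 202--206.

\bibitem[Ske06]{Ske06} M. Skeide, \emph{The index of (white) noises and their product systems}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{9} (2006), 617--655.

\end{thebibliography}

\end{document}
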